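\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\KN}{\mathcal{KN}_n}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\bar\partial}
\newcommand{\hym}{h_{YM}}
\newcommand{\hyt}{\tilde h_{YM}}
\newcommand{\ox}{\mathcal O_X}

\title{Yang--Mills metrics as limits of metrics induced\\ from $H^0(X,E(n))$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g$ and degree $\ell$, and let $E$ be a stable bundle on $X$ of rank $r$ and slope $\mu$. Give $\ox(1)$ its Fubini--Study metric and write its Chern form as $\ell\omega$, so that $\int_X\omega=1$. Set
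\[
E_n=E\otimes\ox(n),\qquad W_n=H^0(X,E_n),\qquad \kappa=\chi(E_n)/r=\ell n+\mu+1-g .
\]
We identify metrics on $E_n$ with metrics on $E$. For large $n$, two maps relate them to metrics on $W_n$:
\[
L_n(h)(s,s)=\int_X|s|_h^2\,\omega,\qquad
I_n(m)(\xi,\xi)=\min\{m(s,s): s(x)=\xi\}\quad(\xi\in E_{n,x}).
\]
The Kempf--Ness functional on $\Met(W_n)$ is \cite[D\'efinition 3.3.5]{Dr}
\[
\KN(m)=\frac12\log\det m-\frac\kappa2\int_X\log\det I_n(m)\,\omega .
\]
The determinants are taken in fixed reference metrics, whose choice only adds a constant.

The main theorem of C. Drouet \cite[Th\'eor\`eme 5.1.4]{Dr} concerns rank two and a convex, $C^4$-compact set $U$ of metrics containing the Yang--Mills metric. It says that if $m_n$ minimises $\KN$ on $L_n(U)$, then $I_n(m_n)$, multiplied by a constant of order $n$, tends to the Yang--Mills metric in $L^2_1$. We give a short, self-contained proof, valid in every rank and for every $C^0$-compact $U$.

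The determinant of the limit has to be specified. Let $\hym$ be the Yang--Mills metric, and let $\hyt=e^{-f}\hym$ be its correction by the curvature of $X$, defined in Section~\ref{s:ym}. The function $f$ depends only on $(X,\omega)$, and the two metrics agree when $\omega$ has constant curvature.

\begin{theorem}\label{A}
Let $U\subset\Met(E)$ be compact in the $C^0$ topology and let $h_0\in U$. Assume that either
\begin{itemize}
\item[(a)] $h_0=\hyt$, or
\item[(b)] $h_0=\hym$ and $\det(h_0^{-1}h)$ is a constant function for each $h\in U$.
\end{itemize}
For large $n$, the functional $\KN$ has a minimum on $L_n(U)$. For any choice of minimisers $m_n$ there are constants $c_n$, with $n/C\le c_n\le Cn$, such that
\[
\|c_nI_n(m_n)-h_0\|_{L^2_1}\longrightarrow0 .
\]
In case (a) this norm is $O(n^{-1/2})$.
\end{theorem}

The statement in \cite{Dr} leaves the normalisation implicit, and these are its two readings. The proof there takes $\det h=\det\hym$ (Lemme 5.4.1; see also \S7.3), which is case (b). It also treats the Yang--Mills metric as the minimum point of a functional built from the Quillen norm. When determinants are free, that point is $\hyt$ by the anomaly formula \cite{BGS}, which is case (a). With the uncorrected metric and no condition on $U$, the assertion is false (Section~\ref{s:ex}).

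The removal of $U$ is proposed in \cite{Dr} as a research project. It was achieved by X. Wang \cite{Wa}, in all dimensions and with smooth convergence. One further paragraph, not needed for Theorem~\ref{A}, recovers the following form of his result.

\begin{theorem}\label{B}
For large $n$, the functional $\KN$ has a minimum on the whole of $\Met(W_n)$. For any minimisers $m_n$ there are constants $c_n>0$ with $\|c_nI_n(m_n)-\hyt\|_{L^2_1}=O(n^{-1/2})$.
\end{theorem}

Drouet's argument goes through analytic torsion, heat kernel coefficients and peak sections in the manner of G. Tian \cite{Ti}. The shortest later route that we know starts from the asymptotic expansion of the Bergman kernel \cite{Ca,Ze,Lu,Wa}, taken uniformly over $U$. One integrates it to obtain Donaldson's functional, and then uses the coercivity of that functional. The analytic difficulty then lies in the expansion.

We use none of these tools, and we construct no holomorphic section. The proof rests on two applications of Jensen's inequality.
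\begin{enumerate}
\item Against a Gaussian, it bounds the Bergman function of the single metric $h_0$ from above, with the correct second term. Riemann--Roch then forces near equality.
\item Against a spectral measure, it shows that $\KN(m)-\KN(L_nh_0)$ controls $\db$ of the ratio of the two induced metrics. The Poincar\'e inequality then makes this ratio nearly constant.
\end{enumerate}

Combining a submean inequality with a dimension count is an idea of R. Berman \cite{Be1,Be2}, who uses it for the leading term. Here it is carried to the second term, whose value is well known \cite{Lu,Wa}. For explicit one-sided bounds on curves by other methods, see J. Testorf \cite{Te}. The second step is a finite-difference form of the Hessian estimates of S. K. Donaldson \cite{Do2}, Phong--Sturm \cite{PS} and Wang \cite{Wa}, later sharpened by Toeplitz calculus in \cite{KMS,IP}. The trace inequality used in it is the classical one of Peierls.

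Part I lists the classical facts we need, Part II proves the theorems, and Part III proves the two estimates used in Part II.

\part{Stability: classical facts}

Throughout, $n$ is large. The letter $C$ denotes positive constants independent of $n$, of the point of $X$, and of the metric in $U$. Functions on $X$ are integrated against $\omega$, and $\|\cdot\|_p$ is the $L^p$ norm. Scalars also denote multiples of the identity.

\section{Yang--Mills metrics}\label{s:ym}

By Narasimhan--Seshadri and Donaldson \cite{NS,Do1}, the stable bundle $E$ has a smooth metric $\hym$, unique up to a constant, whose curvature satisfies $\frac i{2\pi}R=\mu\,\omega$. As in \cite{Dr}, this metric is the starting point.

Let $h_0=e^{-f}\hym$ with $f$ smooth. Then $\frac i{2\pi}R(h_0)$ is the scalar form $\theta=\mu\omega+\frac i{2\pi}\partial\db f$. Let $\rho$ be the Chern form of $(TX,\omega)$, and define functions $b$ and $\beta$ by
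\begin{equation}\label{beta}
\theta+\tfrac12\rho=(\mu+1-g+b)\,\omega,\qquad \beta=\kappa+b .
\end{equation}
The function $b$ does not depend on $n$, and $\int b=0$ by Gauss--Bonnet. Solving a Poisson equation gives an $f$, unique up to a constant, for which $b=0$. This $f$ defines $\hyt$. Equivalently, $\hyt$ induces the Yang--Mills metric of $E\otimes K_X^{-1/2}$.

From now on $h_0$ is $\hym$ or $\hyt$. Norms, and the two parts $\partial,\db$ of the Chern connection, refer to $h_0$.

\section{Riemann--Roch and the Poincar\'e inequality}

For large $n$, the bundle $E_n$ is generated by its sections and $\dim W_n=r\kappa$.

A stable bundle is simple, so the elliptic operator $\db$ on $\operatorname{End}E$ has only the scalars in its kernel. The standard elliptic estimate therefore reads
\begin{equation}\label{poincare}
\|\Phi-\lambda\|_{L^2_1}\le C\|\db\Phi\|_2,\qquad \lambda=\frac1r\int\tr\Phi,
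\end{equation}
for every smooth endomorphism $\Phi$ of $E$.

\part{Comparing metrics on $E_n$ and on $W_n$}

\section{The morphisms $L_n$ and $I_n$}

Give $W_n$ the metric $m_0=L_n(h_0)$, and let $Q=Q_x:W_n\to E_{n,x}$ be evaluation at $x$. This is a holomorphic map from a trivial bundle to $E_n$. Put
\[
B=QQ^*,\qquad u=B^{-1/2}Q,\qquad P=u^*u=Q^*B^{-1}Q .
\]
Thus $B$ is the Bergman endomorphism, $uu^*=1$, and $P$ is the orthogonal projection onto $(\ker Q)^\perp$. We write $|\cdot|$ for the Hilbert--Schmidt norm. On operators of rank at most $r$ it is uniformly equivalent to the operator norm.

The definition of $m_0$ says that $\int Q^*Q=1$. Hence every endomorphism $A$ of $W_n$ satisfies
\begin{equation}\label{trace}
\tr A=\int\tr(QAQ^*)=\int\tr(B\,uAu^*).
\end{equation}
Write an arbitrary metric on $W_n$ as $m=m_0(T^{-1}\cdot,\cdot)$ with $T>0$. The $m$-shortest solution of $Qs=\xi$ is $s=TQ^*(QTQ^*)^{-1}\xi$, so
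\begin{equation}\label{induced}
h_0^{-1}I_n(m)=(QTQ^*)^{-1},\qquad h_0^{-1}I_n(m_0)=B^{-1}.
\end{equation}

\section{Results taken from Part III}

\begin{prop}\label{bergman}
We have $|\partial Q|\le Cn$ and
\[
\|B-\beta\|_1\le\frac Cn,\qquad \|B-\beta\|_\infty\le Cn^{2/3},\qquad
\|B/\kappa-1\|_{L^2_1}\le Cn^{-1/2}.
\]
In particular $n/C\le B\le Cn$ and $|Q|\le C\sqrt n$.
\end{prop}

The second result is needed only for case (b).

\begin{prop}\label{uniform}
If $U$ is $C^0$-compact, then $\|\log\det(\kappa\,h^{-1}I_nL_nh)\|_1\to0$ uniformly for $h\in U$.
\end{prop}

\section{Example}\label{s:ex}

This example shows that the normalisation in Theorem~\ref{A} cannot be omitted. Let $X$ be a smooth plane cubic and $E$ a stable bundle of rank two. At a flex the second fundamental form of $X$ vanishes, so the curvature of $\omega$ is positive there. Its integral over $X$ is zero. The curvature is therefore not constant, and $\hyt$ is not a constant multiple of $\hym$.

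Let $U$ be the segment joining these two metrics. It is convex, it is compact in $C^4$, and it contains $\hym$. By Theorem~\ref{A}(a), the rescaled metrics $I_n(m_n)$ tend to $\hyt$. Hence no constant multiples of them tend to $\hym$.

\section{Proofs}

\subsection{Two lemmas}

Both lemmas involve the off-diagonal block $(1-P)TP$. The first bounds it by the functional, and the second bounds a derivative by it.

\begin{lem}\label{jensen}
Let $m=m_0(T^{-1}\cdot,\cdot)$ with $\Lambda^{-1}\le T\le\Lambda$, and put $G=uTu^*$. If $\KN(m)\le\KN(m_0)$, then
\[
\frac1{2\Lambda^2}\int\beta\,|(1-P)TP|^2\le
\int b\log\det G+\int\tr\bigl[(B-\beta)\,u(\log T)u^*\bigr].
\]
\end{lem}

\begin{proof}
By \eqref{induced},
\begin{equation}\label{detG}
\log\det G=\log\det I_n(m_0)-\log\det I_n(m).
\end{equation}
Therefore
\begin{equation}\label{diff}
2\KN(m)-2\KN(m_0)=\kappa\int\log\det G-\tr\log T .
\end{equation}
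Put $J=\log\det G-\tr(u(\log T)u^*)$. Using \eqref{trace} and $\kappa=\beta-b$, we rewrite the right side of \eqref{diff} as
\[
\int\beta J-\int b\log\det G-\int\tr\bigl[(B-\beta)\,u(\log T)u^*\bigr].
\]
It remains to bound $J$ from below. The function $F(t)=\log t+t^2/(2\Lambda^2)$ is concave on $(0,\Lambda]$. If $\xi$ is a unit eigenvector of $G$, then $u^*\xi$ is a unit vector, and Jensen's inequality gives
\[
F(\langle Tu^*\xi,u^*\xi\rangle)\ge\langle F(T)u^*\xi,u^*\xi\rangle .
\]
Summing over an orthonormal eigenbasis, we get $\tr F(G)\ge\tr(uF(T)u^*)$. This says that
\[
2\Lambda^2J\ge\tr(uT^2u^*)-\tr(uTPTu^*)=|(1-P)TP|^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{gradient}
For a Hermitian endomorphism $A$ of $W_n$, put
\[
\Phi_A=QAQ^*B^{-1}=B^{1/2}(uAu^*)B^{-1/2},\qquad \lambda_A=\frac1r\int\tr(uAu^*).
\]
Then $\|\Phi_A-\lambda_A\|_{L^2_1}^2\le Cn\int|(1-P)AP|^2$.
\end{lem}

\begin{proof}
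We have $\db Q=0$ and $\db(Q^*)=(\partial Q)^*$, so
\[
\db\Phi_A=QA(\partial Q)^*B^{-1}-QAQ^*B^{-1}Q(\partial Q)^*B^{-1}
=Q\cdot PA(1-P)\cdot(\partial Q)^*B^{-1}.
\]
Proposition~\ref{bergman} gives $|\db\Phi_A|\le C\sqrt n\,|(1-P)AP|$. Now apply \eqref{poincare}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

A minimiser $m=L_n(h)$, with $h\in U$, exists by compactness. Since $h_0\in U$, it satisfies $\KN(m)\le\KN(m_0)$. Choose $\Lambda$ such that every metric of $U$ lies between $\Lambda^{-1}h_0$ and $\Lambda h_0$. Integrating these inequalities gives $\Lambda^{-1}\le T\le\Lambda$. Lemma~\ref{jensen} and the bound $\|B-\beta\|_1\le C/n$ yield
\[
n\int|(1-P)TP|^2\le C\varepsilon_n,\qquad
\varepsilon_n=\frac1n+\Bigl|\int b\log\det G\Bigr| .
\]
In case (a) we have $b=0$, so $\varepsilon_n=1/n$. In case (b), formula \eqref{detG} reads
\[
\log\det G=\log\det(\kappa h_0^{-1}I_nL_nh_0)-\log\det(\kappa h^{-1}I_nL_nh)-\log\det(h_0^{-1}h).
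\]
The last term is constant and $\int b=0$. So $\varepsilon_n\to0$ by Proposition~\ref{uniform}.

Put $c_n=\kappa\lambda_T$, and note that $\Lambda^{-1}\le\lambda_T\le\Lambda$. By \eqref{induced},
\[
c_nh_0^{-1}I_n(m)=(B/\kappa)^{-1}\,(\Phi_T/\lambda_T)^{-1}.
\]
The endomorphisms $B/\kappa$ and $\Phi_T/\lambda_T$ are uniformly bounded, and so are their inverses. By Proposition~\ref{bergman} and Lemma~\ref{gradient}, both lie within $C\sqrt{\varepsilon_n}$ of the identity in $L^2_1$. By the Leibniz rule, the same holds for the product of their inverses.\qed

\begin{remark}
Drouet also allows any probability measure in place of $\omega$ in the second term of $\KN$. With the measure $(1+b/\kappa)\omega$, the term $\int b\log\det G$ disappears from Lemma~\ref{jensen}. For that functional, the proof gives convergence to $\hym$ for every compact $U$ containing $\hym$.
\end{remark}

\subsection{Proof of Theorem \ref{B}}

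Take $h_0=\hyt$, so that $\beta=\kappa$, and write $T=e^A$. Since $\KN$ is invariant under scaling, we may assume $\lambda_A=0$. We claim that $\KN(m)\le\KN(m_0)$ implies $\|A\|_{\rm op}<1$. The normalised sublevel set is then compact, so a minimiser exists. The proof of Theorem~\ref{A}(a) applies to it with $\Lambda=3$.

Suppose the claim fails. By the Cauchy--Binet formula, $\det(ue^{tA}u^*)$ is a nonnegative combination of exponentials in $t$. So \eqref{diff} is convex along $t\mapsto e^{tA}$, and we may assume $\|A\|_{\rm op}=1$. Put $\sigma^2=n\int|(1-P)AP|^2$. Comparing the commutators $[A,P]$ and $[e^A,P]$ in an eigenbasis of $A$ gives $|(1-P)AP|\le3|(1-P)TP|$. Lemma~\ref{gradient} and the Sobolev embedding give $\|uAu^*\|_4\le C\sigma$. Hence, by Lemma~\ref{jensen} and H\"older's inequality,
\[
\sigma^2\le C\|B-\kappa\|_{4/3}\|uAu^*\|_4
\le C\|B-\kappa\|_1^{3/4}\|B-\kappa\|_\infty^{1/4}\,\sigma\le Cn^{-7/12}\sigma .
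\]
Now \eqref{trace} gives
\[
1\le\tr A^2\le Cn\int\bigl(|uAu^*|^2+|(1-P)AP|^2\bigr)\le Cn\sigma^2\le Cn^{-1/6},
\]
which is false for large $n$.\qed

\part{Gaussian means and the map $I_nL_n$}

This part proves Propositions~\ref{bergman} and~\ref{uniform}. From Part II it uses only the notation and formulas \eqref{trace} and \eqref{induced}.

\section{Local coordinates and frames}

Fix $x\in X$ and put $k=\ell n$. Take a coordinate $z$ centred at $x$, and write $\omega=w\,dv$ with $dv=\frac i{2\pi}dz\wedge d\bar z$. After a quadratic change of coordinate, $w=1+O(|z|^2)$.

A holomorphic frame of $\ox(1)$ has squared norm $e^{-\ell\varphi}$, where $\varphi_{z\bar z}=w$. If $\psi_{z\bar z}\,dv=\theta$, then $e^\psi h_0$ is flat, so $E$ has a holomorphic frame in which $h_0=e^{-\psi}\mathrm{Id}$. Multiplying the frames by exponentials of affine functions of $z$, we arrange that $\varphi,\psi=O(|z|^2)$. Since $X$ is compact, these choices can be made on discs of a fixed radius, with bounds on all derivatives uniform in $x$.

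A holomorphic section $s$ of $E_n$ is now a holomorphic map $S$ with values in $\mathbb C^r$, and
\[
|s|^2\omega=|S|^2e^{-\Psi}dv,\qquad \Psi=k\varphi+\psi-\log w .
\]
Since $\rho=-(\log w)_{z\bar z}\,dv$, definition \eqref{beta} becomes
\begin{equation}\label{betaloc}
\beta(x)=k+\psi_{z\bar z}(0)-\tfrac12w_{z\bar z}(0).
\end{equation}

\section{Two properties of holomorphic sections}

\begin{lem}\label{mean}
Every holomorphic section $s$ of $E_n$ over $D_n=\{|z|<n^{-1/3}\}$ satisfies
\[
|s(x)|^2\le\Bigl(\beta(x)+\frac Cn\Bigr)\int_{D_n}|s|^2\omega,\qquad
|\partial s(x)|^2\le Cn^2\int_{D_n}|s|^2\omega .
\]
\end{lem}

\begin{proof}
Let $\nu=\gamma\,dv$ be the probability measure on $D_n$ with $\gamma$ proportional to $ke^{-k|z|^2}$. The function $\log|S|^2$ is subharmonic and $\nu$ is radial. The submean inequality and then Jensen's inequality give
\begin{align*}
\log|s(x)|^2\le\int\log|S|^2\,d\nu
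&=\int\log\frac{|S|^2e^{-\Psi}}{\gamma}\,d\nu+\int(\Psi+\log\gamma)\,d\nu\\
&\le\log\int_{D_n}|s|^2\omega+\int(\Psi+\log\gamma)\,d\nu .
\end{align*}
Up to errors smaller than every power of $1/n$, we have
\[
\int z^p\bar z^q\,d\nu=\delta_{pq}\,p!\,k^{-p},\qquad \int\log\gamma\,d\nu=\log k-1 .
\]
Taylor's formula with remainder $O(|z|^6)$ therefore gives, for a smooth function $a$,
\[
\int a\,d\nu=a(0)+\frac{a_{z\bar z}(0)}k+\frac{a_{zz\bar z\bar z}(0)}{2k^2}+O(k^{-3}).
\]
Apply this to $\varphi$ and to $\psi-\log w$. Using \eqref{betaloc}, we find
\begin{align*}
\int(\Psi+\log\gamma)\,d\nu
&=\Bigl(1+\frac{w_{z\bar z}(0)}{2k}\Bigr)+\frac{\psi_{z\bar z}(0)-w_{z\bar z}(0)}k+\log k-1+O(n^{-2})\\
&=\log\beta(x)+O(n^{-2}).
\end{align*}
Exponentiating proves the first inequality.

For the second, note that $\partial s(x)=S'(0)\,dz$ because $\varphi,\psi=O(|z|^2)$. On the disc $|z|<n^{-1/2}$ the function $\Psi$ is bounded independently of $n$. Orthogonality of the monomials on this disc gives
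\[
|S'(0)|^2\le2n^2\int_{|z|<n^{-1/2}}|S|^2\,dv\le Cn^2\int_{D_n}|s|^2\omega .\qedhere
\]
\end{proof}

\section{Estimates for $I_nL_n$}

\subsection{The metric $h_0$: proof of Proposition \ref{bergman}}

Applied to global sections, Lemma~\ref{mean} says that $B\le\beta+C/n$ and $|\partial Q|\le Cn$. By \eqref{trace} and Riemann--Roch,
\[
\int\tr B=\dim W_n=r\kappa=r\int\beta .
\]
So the trace of the nonnegative endomorphism $\beta+C/n-B$ has integral $rC/n$. This proves that $Y=B-\beta$ satisfies $\|Y\|_1\le C/n$.

Next, $\partial B=(\partial Q)Q^*$ and $B$ is Hermitian, so $|\nabla Y|\le Cn^{3/2}$. Let $M=\|Y\|_\infty$, which is at most $Cn$. Then $|Y|\ge M/2$ on a disc of radius $Mn^{-3/2}/C$. Hence $M^3n^{-3}\le C\|Y\|_1\le C/n$, that is, $M\le Cn^{2/3}$.

Finally, the curvature $R_n$ of $E_n$ is $O(n)$, so
\[
\db\partial B=R_nB-\partial Q\wedge(\partial Q)^*=O(n^2).
\]
Since $Y$ is Hermitian, integration by parts gives
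\[
\|\nabla Y\|_2^2\le C\|Y\|_1\|\db\partial Y\|_\infty\le Cn .
\]
As $B/\kappa-1=(Y+b)/\kappa$ and $\|Y\|_2^2\le M\|Y\|_1\le C$, the $L^2_1$ bound follows.\qed

\subsection{The metrics of $U$: proof of Proposition \ref{uniform}}

Choose $\Lambda$ such that $\Lambda^{-1}h_0\le h\le\Lambda h_0$ for all $h\in U$. Formulas \eqref{trace} and \eqref{induced} hold with $h$ in place of $h_0$. Thus $(h^{-1}I_nL_nh)^{-1}$ is the Bergman endomorphism of $h$, and its eigenvalues $\kappa t_1,\dots,\kappa t_r$ satisfy $\int\sum_j(t_j-1)=0$.

The map $I_nL_n$ is increasing and homogeneous, so
\[
I_nL_nh\le\Lambda\,I_nL_nh_0\le(C/n)\,h .
\]
This gives $t_j\ge1/C$.

Let $H(z)$ be the matrix of $h_0^{-1}h$ in the frame chosen at $x$. Since $U$ is equicontinuous, $H(0)\le(1+o(1))H(z)$ on $D_n$, uniformly in $x$ and $h$. For $s\in W_n$, apply Lemma~\ref{mean} to the local section with components $H(0)^{1/2}S$. We get
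\[
|s(x)|_h^2\le(1+o(1))\,\kappa\,L_n(h)(s,s).
\]
So $t_j\le1+\eta_n$, where $\eta_n\ge0$ tends to $0$ and does not depend on $x$ or $h$.

Because $\int\sum_j(t_j-1)=0$, it follows that $\int\sum_j|t_j-1|\le2r\eta_n$. The lower bound on $t_j$ gives $|\log t_j|\le C|t_j-1|$, and the proposition follows.\qed

\end{document}
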